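# A complexity dichotomy for block-parallel Boolean automata networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of every monadic second-order property of the dynamics of Boolean automata networks under block-parallel schedules. Such a property is PSPACE-complete unless, for large networks, it is a Boolean combination of three conditions: bijectivity, having at most one transient configuration, and having at most one Garden of Eden. These exceptions lie in the Boolean hierarchy over NP, and we classify them up to many-one equivalence. In particular, recognising the identity is PSPACE-complete, which answers a question of Perrot, Sené and Tapin.

## 1. Introduction

A *Boolean automata network* is a tuple $f=(f_0,\dots,f_{n-1})$ of functions $\{0,1\}^n\to\{0,1\}$, given by circuits. A *block-parallel schedule* $\mu$ partitions the $n$ automata into sequences, called *o-blocks*. At time $t\in\mathbb Z$, the o-block $(i_0,\dots,i_{r-1})$ updates automaton $i_{t\bmod r}$. The *substep* $\Phi_t$ replaces $x_i$ by $f_i(x)$, simultaneously for all updated $i$. If $\ell$ is the least common multiple of the o-block lengths, the *dynamics* is
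$$F=\Phi_{\ell-1}\cdots\Phi_1\Phi_0 .$$
Products of maps are compositions, read from right to left.

We identify a self-map $F$ with the digraph with arcs $x\to F(x)$. For a fixed sentence $\psi$ of monadic second-order logic (MSO) over $\{=,\to\}$, the problem $\mathrm{BP}(\psi)$ asks, given $f$ and $\mu$, whether $F\models\psi$. All reductions are polynomial-time many-one reductions.

### Previous results

Perrot, Sené and Tapin [1] proved PSPACE-completeness for images, fixed points, limit cycles and constancy. Their general theorem says that containing $\Gamma$ as a subgraph is PSPACE-complete for every fixed digraph $\Gamma$ of out-degree exactly one.

They also showed that bijectivity is coNP-complete, which obstructs a Rice-like theorem at the level of PSPACE. They left open the case of subgraphs of out-degree at most one. They also left open the recognition of the identity, for which they proved coNP-hardness and ModP-hardness.

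To our knowledge, the best lower bound for arbitrary sentences comes from the parallel schedule: every nontrivial property is NP-hard or coNP-hard. This is due to Gamard, Guillon, Perrot and Theyssier [2] for first-order logic and unrestricted alphabets. Building on [3], Goubault-Larrecq and Perrot [4] proved it for MSO and Boolean networks.

### New results

A *Garden of Eden* of a self-map $F$ of a finite set is a point without a preimage. Let $\delta(F)$ be the number of such points. A *collision* is an unordered pair of distinct points with the same image. If $\delta(F)=1$ there is exactly one collision, and if $\delta(F)\ge2$ there are at least two. The *level* of $F$ is

- **0** if $F$ is bijective;
- **1** if $\delta(F)=1$ and the Garden of Eden belongs to the collision, that is, exactly one point is transient (not periodic);
- **2** if $\delta(F)=1$ and the Garden of Eden does not belong to the collision;
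- **3** if $\delta(F)\ge2$.

Call $\psi$ *tame* if there is a set $S\subseteq\{0,1,2,3\}$ such that, for all large $n$, a map on $2^n$ points satisfies $\psi$ exactly when its level is in $S$.

**Theorem 1.** *Let $\psi$ be an MSO sentence. If $\psi$ is not tame, then $\mathrm{BP}(\psi)$ is PSPACE-complete. If $\psi$ is tame, then $\mathrm{BP}(\psi)$ lies in the Boolean hierarchy over NP, and its complexity is as follows.*

| $S$ | $\mathrm{BP}(\psi)$ |
|---|---|
| $\emptyset$ | in P |
| $\{0\}$, $\{0,1\}$, $\{0,1,2\}$ | coNP-complete |
| $\{1\}$, $\{2\}$, $\{1,2\}$ | US-complete [5], that is, equivalent to "a given Boolean formula has exactly one model" |
| $\{0,2\}$ | equivalent to "given formulas $\varphi,\varphi'$, either $\varphi$ has no model or each has exactly one" |

*The other eight sets are the complements of these and give the complementary problems.*

**Corollary 2.** *Under block-parallel schedules:*

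1. *Recognising the identity is PSPACE-complete. It remains hard under the promise that $F$ is the identity or a single 3-cycle.*
2. *Containing $\Gamma$ as a subgraph is PSPACE-complete for every digraph $\Gamma$ with at least one arc and out-degree at most one. (For all other $\Gamma$ the problem is trivial.)*
3. *Having at most $k$ Gardens of Eden is coNP-complete for $k\le1$ and PSPACE-complete for each fixed $k\geq2$. The same holds for having at most $k$ transient configurations.*

The reductions in [1] append clock automata, which add exponentially many configurations to the dynamics. A property such as "$F$ is a single cycle" leaves no room for these. Our main tool, Theorem 6, realises one of two prescribed dynamics exactly, up to isomorphism, according to the truth of a quantified Boolean formula.

We use o-blocks of prime lengths as in [1], pumping in the spirit of [2–4], and the commutator method of Barrington [6], which Cai and Furst [7] applied to PSPACE.

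## 2. Tame sentences

A *window* is a product of at most $n+1$ consecutive substeps among $\Phi_0,\dots,\Phi_{\ell-1}$. Put $r=\min(n,\ell)$. Let $P$ and $Q$ be the products of the first $r$ and the last $r$ substeps. Windows, $P$ and $Q$ can all be evaluated in polynomial time.

The next proof begins with a balance argument of a kind also used in [8].

**Lemma 3.**

(a) *$\delta(F)\ge2$ if and only if some window has $\delta\ge2$.*

(b) *If $\delta(F)=1$, then $\delta(P)=\delta(Q)=1$. Moreover $P$ has the same collision as $F$, and $Q$ has the same image as $F$.*

*Proof.* The value of $\delta$ on a product is at least its value on each factor. This gives one direction of (a).

Now suppose that all windows have $\delta\le1$ and that some $\Phi_t$ is not bijective. Then $\Phi_t$ misses one point, hits another twice, and hits all others once. Choose a coordinate $i$ in which these two points differ. The $i$-th coordinate of $\Phi_t$ takes the values 0 and 1 unequally often. So $i$ is updated at time $t$, and $f_i$ is unbalanced.

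Every substep that updates $i$ is therefore non-bijective. Hence any $r$ consecutive substeps include a non-bijective one. This gives (b).

Let $t_1<t_2<\cdots$ be the non-bijective times in $[0,\ell)$. The window from $t_k$ to $t_{k+1}$ has $\delta\le1$, so its image equals that of $\Phi_{t_{k+1}}$. By induction, $\Phi_{t_k}\cdots\Phi_0$ has the same image as $\Phi_{t_k}$ for every $k$. Thus $\delta(F)=1$, which completes (a). ∎

Suppose Boolean formulas $\varphi,\varphi'$ have $a$ and $b$ models. Give the pair level 0 if $a=0$, level 1 if $(a,b)=(1,0)$, level 2 if $(a,b)=(1,1)$, and level 3 otherwise. We construct level-preserving reductions in both directions.

**From networks to formulas.** Let $c$ count the choices of a window together with two distinct collisions of it. Let $a$ be $2c$ plus the number of collisions of $P$. Let $b$ count the tuples $(u,v,x,x',y,z)$ such that $u<v$ form a collision of $P$, $x<x'$ form a collision of $Q$, and
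$$y,z\ne x',\qquad Q(y)=u,\qquad Q(z)=v .$$
Both $a$ and $b$ are #P functions, so we can compute formulas with these numbers of models.

At level 0 we have $a=0$, and at level 3 we have $a\ge2$. If $\delta(F)=1$, then $a=1$, and $Q$ maps the complement of $x'$ bijectively onto the image of $F$. So $b=0$ at level 1 and $b=1$ at level 2.

**From formulas to networks.** Use the parallel schedule on pairs $(x,y)$. Here $x$ is an assignment for $\varphi$, and $y$ ranges over a cube containing the assignments for $\varphi'$ and two further points $u,v$. The component $x$ never changes. If $\varphi(x)$ holds, send $u$ to $v$ and send every model of $\varphi'$ to $u$. Fix everything else. This map has the level of $(\varphi,\varphi')$.

**Proof of the tame part of Theorem 1.** Networks with boundedly many automata can be handled directly. So for $\emptyset\ne S\ne\{0,1,2,3\}$, the problem $\mathrm{BP}(\psi)$ is equivalent to asking whether a pair of formulas has its level in $S$.

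Each condition "level $\ge i$" is in NP. This gives membership in the Boolean hierarchy, and in coNP for the second row of the table. Hardness in that row follows by testing, respectively, whether $a=0$, whether $b=0$ with $a=1$ fixed, and whether $a\le 1$ with $b=0$ fixed.

The sets $\{1\}$, $\{2\}$, $\{1,2\}$ correspond to the conditions
$$a(b+1)=1,\qquad ab=1,\qquad a\left(1+\tbinom b2\right)=1 .$$
Each asks whether a #P function equals 1, and each becomes "$a=1$" for a suitable fixed $b$. This gives the third row. The last row restates the definition. ∎

## 3. Sentences that are not tame

A *switch* on a finite set $V$ is a triple $(G,\gamma,E)$ of self-maps, where $\gamma$ is a 3-cycle and one of the following holds:

- (i) $G$ is a permutation and $E$ is the identity;
- (ii) $E$ is idempotent and moves one or two points, and $\gamma$ fixes a point moved by $E$.

Its *outcomes* are $GE$ and $G\gamma E$. It is *critical* if $GE\not\models\psi$ and $G\gamma E\models\psi$.

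**Lemma 4.** *If $\psi$ is not tame, there are critical switches on $2^n$ points for infinitely many $n$.*

*Proof.* Suppose that there is no critical switch on $V$, where $|V|=2^n\ge8$. If $(G,\gamma,E)$ is a switch, so is $(G\gamma,\gamma^{-1},E)$. Hence the two outcomes of every switch agree on $\psi$. We examine the truth value of $\psi$ at each level.

*Level 0.* The 3-cycles generate the alternating group, so the truth value depends only on the sign of $F$.

*Levels 1 and 2.* Let $\{u,v\}$ be the collision and $h$ the Garden of Eden, with $h=v$ at level 1. Write $F=GE$, where $E$ moves only $v$, sending it to $u$, and $G$ is a permutation with $G(v)=h$. Using 3-cycles that fix $v$, we see that the truth value depends only on $u,v,h$ and the sign of $G$. By invariance under isomorphism, it depends only on the level and this sign.

At level 2 the sign is irrelevant. Indeed, for $\tau=(u\ v)$, the map $\tau F\tau=(\tau G)E$ is isomorphic to $F$ and has the same $u,v,h$.

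*Level 3.* Choose a representative in each fibre of $F$. Let $E$ send two non-representatives $v,v'$ to their representatives and fix all other points. Then $F=FE$.

We claim that all maps $GE$ agree on $\psi$. It suffices to compare maps $G,G'$ that differ at a single point $a$. If $a\in\{v,v'\}$, then $GE=G'E$. Otherwise choose a 3-cycle $\gamma$ with $\gamma(v)=v$ and $\gamma(v')=a$. Then $G\gamma E=G'\gamma E$, and the claim follows. So $F$ agrees on $\psi$ with the constant maps, which are all isomorphic.

Finally, suppose that there is no critical switch for any large $n$. Fix a map of level $i$ on four points, and add $a$ fixed points and $b$ two-cycles. On these maps, $\psi$ translates into an MSO sentence about two bare sets of sizes $a$ and $b$. Such sentences count only up to a threshold [9, Ch. 7], so the truth value is constant for large $a$ and $b$.

For every large $n$ we can take $4+a+2b=2^n$ with $a,b$ large and $b$ of either parity. The truth value at level $i$ therefore depends neither on the sign nor on $n$. Thus $\psi$ is tame. ∎

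A map between finite sets of integers *has $K$ pieces* if its domain splits into at most $K$ intervals, on each of which it is a translation or a constant. It is represented by listing the pieces in binary. A self-map $G$ of $[0,N)$ is *$K$-simple* if it has $K$ pieces and either $\delta(G)\le K$ or $\delta(G)\ge N/K$.

**Lemma 5.** *If $\psi$ is not tame, there are a constant $K$ and an infinite arithmetic progression with the following property. For every $n$ in the progression, a critical switch on $[0,2^n)$ with $K$-simple $G$ can be computed in time polynomial in $n$.*

*Proof.* We encode a switch as a labelled binary tree on the same vertices. Delete one arc from each cycle of $G$, and mark its head as a *target*. This leaves a rooted forest with one target in each tree. The map $G$ sends a non-root to its parent and a root to the target of its tree.

Order the forest, treating the roots as siblings. In the binary tree, left edges lead to first children and right edges lead to next siblings. At most seven further marks describe $\gamma$ and $E$.

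The codes of critical switches form an MSO-definable set, hence a regular tree language [10]. Apply the pumping lemma to a sufficiently large code with $2^{n_0}$ nodes. We obtain codes $X[Y^k[T]]$ for all $k\ge1$, where the context $Y$ has $s$ nodes and $1\le s<2^{n_0}$. Their sizes are $2^{n_0}+(k-1)s$. These include $2^n$ whenever $n\ge n_0$ and $n-n_0$ is divisible by the order of 2 modulo the odd part of $s$. We keep only those with $k\ge3$.

Write $(\sigma,i)$ for node $\sigma$ in the $i$-th copy of $Y$ from the top. Call $\{(\sigma,i):2\le i\le k\}$ a *track*. We claim that on each track $G$ is constant, or has one of the forms
$$(\sigma,i)\mapsto(\sigma',i),\qquad(\sigma,i)\mapsto(\sigma',i-1).$$

The forest parent of a node is found by climbing the binary tree until a left edge has been crossed. Suppose first that the path from the root of $Y$ to its hole contains a left edge. Then the climb from $(\sigma,i)$ ends in copy $i$ or $i-1$, in a way independent of $i\ge2$.

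If that path contains no left edge, there are three possibilities, again independent of $i$. The climb ends in copy $i$, or it ends at a fixed node of $X$, or $(\sigma,i)$ is a forest root. In the last case its whole tree, including the target, lies in copy $i$. This proves the claim.

Only boundedly many nodes lie outside the tracks. Their images lie in $X$, in $T$, or in the first or last copy, at places independent of $k$. For non-roots this follows from the same climb. For roots, note that if the tree of such a root meets a track, then it contains all of copies $2,\dots,k$. By uniqueness of its target, $Y$ then contains no target. The marks for $\gamma$ and $E$ also lie outside $Y$, by uniqueness.

Number the nodes so that $(\sigma,1),\dots,(\sigma,k)$ are consecutive for each $\sigma$. Then $G$ has boundedly many pieces, and the switch is computable from $k$ in binary.

If $G$ is constant on a track, or two tracks have the same $\sigma'$, then $\delta(G)\ge k-2$. Otherwise $G$ is injective on the union of the tracks, and $\delta(G)$ is bounded. So $G$ is $K$-simple for a constant $K$. ∎

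## 4. The realisation theorem and its consequences

We use the PSPACE-complete problem of evaluating
$$\Psi=\exists y_1\forall y_2\cdots\forall y_r\ \varphi(y),$$
where $r$ is even and $\varphi$ is in CNF. Let $\beta\in\{0,1\}$ be the truth value of $\Psi$.

**Theorem 6.** *For every $K$ there are constants $c,m_0$ for which the following can be done in time polynomial in $m$. The input consists of $\Psi$, integers $m\ge\max(m_0,3|\Psi|)$ and $n\in[m^c,2m^c]$, and a switch $(G,\gamma,E)$ on $[0,2^n)$ with $K$-simple $G$. The output is a network on exactly $n$ automata and a block-parallel schedule whose dynamics is isomorphic to $G\gamma^\beta E$.*

**Proof of the rest of Theorem 1.** Let $\psi$ not be tame. Given $\Psi$, choose $m=O(|\Psi|)$ large enough and $n\in[m^c,2m^c]$ in the progression of Lemma 5. Apply Theorem 6 to the critical switch. The resulting dynamics satisfies $\psi$ exactly when $\Psi$ is true.

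For membership in PSPACE, note that $F$ is computable in polynomial space and that its graph has treewidth at most 2. On such graphs a fixed MSO sentence is decidable in logarithmic space [11]. Run this algorithm on the exponentially large graph, recomputing its arcs on demand. ∎

**Proof of Corollary 2.** For (1), apply Theorem 6 to $(\gamma^{-1},\gamma,\mathrm{id})$.

For (2), suppose the property is tame. For large $n$, some map of level 3 contains $\Gamma$, so all of them do. A map without fixed points shows that $\Gamma$ has no loop. A constant map shows that all arcs of $\Gamma$ have the same head. A map that moves only two points, to different fixed points, then shows that $\Gamma$ has exactly one arc. But such a $\Gamma$ distinguishes the identity from other permutations, a contradiction.

For (3), the cases $k\le1$ are the second row of the table. For $k\ge2$, the last two maps just considered both have level 3 and disagree on the property. ∎

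It remains to prove Theorem 6. From now on $N=2^n$, the integer $m$ is large, and constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $K$. An *interval map* is a map with $O(1)$ pieces, and an *interval exchange* is a bijective one. Both classes are closed under products of $O(1)$ factors.

## 5. The network

### 5.1 Layout

Let $p_1<\dots<p_{5m}$ be the first $5m$ odd primes, and put
$$\ell=p_1\cdots p_{5m},\qquad L=2^m,\qquad w=2^{n-m-2}.$$
Then $\ell$ is odd, $2^{5m}<\ell\le2^{O(m\log m)}$, and $N=4Lw$.

Let $M$ be the first product $p_1\cdots p_i$ that exceeds $m^{c_1}$, where the constant $c_1\ge2$ is fixed in §5.2. Thus $M$ is odd, $M\mid\ell$, and $M\le m^{c_1+2}$. Take $c=c_1+4$.

The schedule has one o-block of each of the lengths $p_1,\dots,p_{5m},M$. All other automata form singleton o-blocks and are called *fast*. The period is $\ell$.

We use $m$ fast automata to store a counter $\nu\in[0,L)$, whose values we call *positions*. The other automata store a word
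$$z=(b,j,x)\in Z=\{0,1\}\times\{0,1\}\times[0,w).$$
The bit $b$ and the two lowest bits of $x$ are fast. The bit $j$ belongs to the o-block of length $M$.

The counter increases by 1 modulo $L$ at each substep, except that when $b=1$ it moves from $M-1$ to $0$ and from $L-1$ to $M$.

Each position carries at most one *instruction* $z_i\leftarrow g(z)$. Positions $M-1$ and $L-1$ carry none. The local function of automaton $i$ returns $g(z)$ if the current position carries such an instruction for $i$, and returns $z_i$ otherwise. An instruction is therefore *executed* only if its automaton is updated at that time. We will use polynomially many instructions, each of polynomial size, so the local functions have polynomial-size circuits.

For $s\in\mathbb Z$, imagine visiting position $\nu$ at time $s+\nu$. The *small pass* $S_s:Z\to Z$ is the product of the instructions executed at positions $0,\dots,M-1$. The *large pass* $T_s$ is the corresponding product for positions $M,\dots,L-1$. We call $s$ the *serial number*. Both passes are $\ell$-periodic in $s$.

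### 5.2 Timed operations

A *flip* negates one coordinate of $z$ when a condition on the other coordinates holds. A *gate* applies a fixed even permutation of $\{0,1\}^3$ to $b$ and the two lowest bits of $x$, when a condition on the other coordinates holds. Conditions are given by polynomial-size circuits.

A flip can be executed *unconditionally*, meaning for every $s$. If its automaton lies in an o-block of length $k$, repeat it at $k$ consecutive positions. Exactly one copy is executed.

A *timer* is a predicate $\tau(s)$, for $s\in[0,\ell)$, computed from the digits of $s$ by a fan-in-two circuit of depth $O(\log m)$. We extend it $\ell$-periodically.

Circuits of this depth can be built in polynomial time for iterated addition, multiplication, comparison and division with remainder of numbers with $m^{O(1)}$ bits [12]. The same holds for running a fixed finite automaton. All our timers use only these operations and the evaluation of $\varphi$.

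**Lemma 7.** *For a gate $g$ and a timer $\tau$, the map $g^{\tau(s)}$ can be implemented by flips in $m^{O(1)}$ consecutive positions, starting anywhere. The bound does not depend on $n$ or $M$.*

*Proof.* First let $\tau$ be the predicate $s\equiv a\pmod{p_i}$, and let $X$ be a flip of a fast coordinate. Let $\kappa$ exchange that coordinate with the first automaton $y$ of the o-block of length $p_i$. Then $\kappa$ is a product of three flips, and $\kappa X\kappa$ is a flip of $y$.

Put $\kappa X\kappa$ at a position congruent to $-a$ modulo $p_i$, between two unconditional copies of $\kappa$. This implements $X^{\tau(s)}$ in $O(p_i)$ positions. Every gate is a product of $O(1)$ flips of fast coordinates, so the lemma holds for these predicates.

By the Chinese remainder formula, the digits of $s\bmod\ell$ are computable from these predicates in depth $O(\log m)$. So any timer is an AND/NOT circuit of depth $O(\log m)$ in them.

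Following Barrington, we induct on depth, treating all gates with a given condition at once. We have
$$g^{1-\tau}=g\,(g^{-1})^\tau,\qquad [g_1,g_2]^{\tau\tau'}=[g_1^{\tau},g_2^{\tau'}].$$
The alternating group on eight points is perfect, so each of its elements is a product of boundedly many commutators. Each level of the circuit therefore multiplies the length by at most a constant. ∎

The small pass will contain $O(1)$ timed gates and one *special instruction*, at position $\nu_*=\lfloor M/2\rfloor$. By Lemma 7 we can fix $c_1$, depending only on $K$, so that all these gates fit on either side of $\nu_*$.

The special instruction has a parameter $D\in\{0,1,w\}$. It sets $j$ to 0 when $b=1$ and $x<D$. If $D\le1$ we may also enable a *twist*: the instruction then also negates $j$ when $b=1$ and $x=w-1$. We place $j$ at index $\nu_*$ of its o-block. Thus **the special instruction is executed exactly when $M\mid s$**.

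The large pass has exponentially many positions, so it can hold any polynomial number of instructions. Call a permutation of $Z$ *timeable* if it is a product of $O(1)$ conjugates of gates by products of polynomially many flips. The large pass can execute such a permutation under any timer: time the gates, and execute the conjugating flips unconditionally.

**Lemma 8.**

(a) *Every 3-cycle of $Z$ is timeable.*

(b) *Let $X\subseteq[0,w)$ be an interval, let $j,j'$ be bits, and let $\alpha(x)=a\pm x\bmod w$. Let $\sigma$ exchange $(0,j,x)$ with $(1,j',\alpha(x))$ for all $x\in X$. If $|X|$ is even, $\sigma$ is timeable. If $|X|$ is odd, its product with any transposition is timeable.*

*Proof.* A transposition along an edge of the cube $Z$ is a flip. So every transposition is a product of $O(n)$ flips. Every 3-cycle is conjugate to a gate by at most three transpositions, which proves (a).

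Each bit of $\alpha(x)$ is the corresponding bit of $x$ plus a function of the lower bits. So $\alpha$ is a product of flips, performed from the highest bit down. Apply these flips only when $b=1$, and also negate $j$ when $b=1$ if needed. This conjugates $\sigma$ to the flip of $b$ on $\{j\}\times X$.

Rounding the ends of $X$ to multiples of four writes this flip as a gate times $O(1)$ transpositions. Gates are even, and an even permutation of bounded support is a product of $O(1)$ three-cycles. This proves (b). ∎

### 5.3 Moving coordinates

Let $V$ be the disjoint union of three *drums* $A,B,C$, with $L$, $L-M$ and $M$ *cells* respectively. Each cell is a copy of $\{0,1\}\times[0,w)$, so $|V|=N$. We write $A\langle s\rangle$, $B\langle s\rangle$, $C\langle s\rangle$ for the cells, with indices taken modulo the length of the drum.

Define a bijection $\iota_t$ from configurations to $V$. It sends $(\nu,b,j,x)$ to the point $(j,x)$ of the cell with index $t-\nu$ in
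$$A\ \text{ if }b=0,\qquad B\ \text{ if }b=1,\ \nu\ge M,\qquad C\ \text{ if }b=1,\ \nu<M .$$

Regard $S_s$ as acting on $A\langle s\rangle\cup C\langle s\rangle$, and $T_s$ as acting on $A\langle s\rangle\cup B\langle s\rangle$. In both cases $b=0$ denotes the $A$-cell. Let $\rho$ add $\ell$ to every cell index, so that $\iota_\ell=\rho\iota_0$.

**Lemma 9.** *Suppose all timers are false on $[\ell-L,\ell)$. Then $F$ is isomorphic to $\rho^{-1}\Pi$, where*
$$\Pi=(T_{\ell-1}S_{\ell-1})\cdots(T_0S_0).$$

*Proof.* The motion of the counter preserves the drum and the cell index. Hence $\iota_{t+1}\Phi_t\iota_t^{-1}$ is the product, over all positions $\nu$, of the instructions executed at time $t$. The one at $\nu$ acts on the two cells of its pass, which has serial number $t-\nu$. These $L$ pairs of cells are disjoint.

Thus $\iota_\ell F\iota_0^{-1}$ is a product of instructions indexed by the pairs $(s,\nu)$ with $0\le s+\nu<\ell$. The passes that use a given cell occupy disjoint time intervals. They occur in the order $\dots,S_s,T_s,S_{s+1},\dots$

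Instructions on disjoint cells commute. We may therefore perform first the remainders of the passes cut by time 0, then the complete passes in the order above, and last the beginnings of the passes cut by time $\ell$.

The complete passes have product $\Pi$. Indeed, the two lists of passes differ only in passes whose timers are false and which do not execute the special instruction. Such passes are identities.

The timers of a cut pass are also false. A cut small pass has $M\nmid s$, since $M\mid\ell$. So each cut pass consists of flips whose full product is the identity.

Let $R$ be the product of the remainders at time 0. It is a permutation, and by periodicity the product of the beginnings at time $\ell$ is $\rho R^{-1}\rho^{-1}$. Therefore
$$\rho\,\iota_0F\iota_0^{-1}=\rho R^{-1}\rho^{-1}\,\Pi R,$$
which gives $\iota_0F\iota_0^{-1}=R^{-1}(\rho^{-1}\Pi)R$. ∎

## 6. Programming the network

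Split each drum into two *tapes* according to $j$. On a tape, the point $x$ of cell $\phi$ has *slot* $x$ and *address* $\phi w+x$. We write $A_j(y)$ for a point and $A_j[y,y')$ for an interval, and similarly for $B$ and $C$. Identify $V$ with $[0,N)$ by listing the tapes in the order $C_1,C_0,A_0,A_1,B_0,B_1$. Then $\rho$ is an interval exchange that fixes $C$ pointwise.

For disjoint intervals $I,J$ of equal length, the *fold* of $I$ onto $J$ translates $I$ onto $J$ and fixes all other points. Put
$$H=C_1[0,D),\qquad U=V\setminus H=[D,N).$$
Let $e$ be the fold of $H$ onto $C_0[0,D)$. Its image is $U$, and it is the identity on $U$. Let $\theta$ transpose $C_0(w-1)$ and $C_1(w-1)$ if the twist is enabled, and let $\theta=\mathrm{id}$ otherwise. The special instruction acts as $\theta e=e\theta$ and affects only $C\langle0\rangle$.

Put $\Lambda=LM(L-M)<2^{3m}$. *Round* $i$ consists of the serial numbers in $[i\Lambda,(i+1)\Lambda)$. Within a round we count serial numbers from its start. The special instruction is executed an even number of times in each round.

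A map $g:U\to U$ is *performable* if we can compute timed operations, active only in a stretch of consecutive rounds, such that the product of the passes in those rounds restricts to $g$ on $U$. We allow

- $O(1)$ timed gates in the small pass,
- polynomially many timed operations in the large pass, and
- $O(2^m)$ rounds.

Timers can be shifted by whole rounds, and an operation whose timer is false is the identity. So a product of $O(1)$ performable maps is performable.

We use the following observation. Suppose that all gates of the small pass that are active in a round lie before $\nu_*$, fix $H$ pointwise, and are active only at serial numbers $0,\dots,M-1$. They can touch $C\langle0\rangle$ only before the first special instruction of the round. The special instructions of the round have product $e$, so they have no effect on $U$ and can be ignored.

### 6.1 Permutations

**Lemma 10.** *Every even interval exchange of $U$ is performable in $O(1)$ rounds. If it is supported in $A\cup B$, no gate in the small pass is needed.*

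*Proof.* **Three-cycles.** Since $\gcd(L,L-M)=1$, every $A$-cell meets every $B$-cell in a large pass of each round. By Lemma 8(a), every 3-cycle within such a pair of cells is performable. Also, a single gate in the small pass performs a 3-cycle on any given point of $C\cap U$ and two points of $A$.

The supports of these 3-cycles form a connected hypergraph on $U$ of bounded diameter. Three-cycles whose supports form a connected hypergraph generate the alternating group on their union. Apply this to a connected subfamily of bounded size covering three given points. It follows that every 3-cycle of $U$ is performable.

Call a permutation *nearly performable* if it is a product of $O(1)$ transpositions and even performable permutations. If such a permutation is even, it is performable. To see this, move the transpositions to one side by conjugation and replace them by 3-cycles. All permutations used below can be evaluated in polynomial time, so this step is effective.

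A *swap* exchanges two disjoint intervals of equal length, either by translation or by reflection. The reversal of an interval is a swap, and three reversals exchange two adjacent intervals. So every interval exchange is a product of $O(1)$ swaps. It remains to show that swaps are nearly performable.

**(a) Swaps between an $A$-tape and a $B$-tape.** On addresses the swap has the form $y\mapsto a\pm y$. There is a partition of $[0,w)$ into intervals $X_1,X_2$, one possibly empty, such that the slots $X_i$ of cell $\phi$ go to cell $a_i\pm\phi$. On slots the map is $x\mapsto a\pm x\bmod w$. Let $\sigma_1,\sigma_2$ be the corresponding involutions from Lemma 8(b).

Consider first the range of indices $\phi$ for which all slots are covered by the swap. We apply $\sigma_1$ in one round and $\sigma_2$ in the next. The timer for $\sigma_i$ selects those $s<L(L-M)$ for which $\phi=s\bmod L$ is in this range and
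$$s\equiv a_i\pm\phi\pmod{L-M}.$$
Each required pair of cells is selected exactly once, and the pairs selected in one round are disjoint.

Since $w$ is even, $|X_1|$ and $|X_2|$ have the same parity. If both are odd, we use $\eta\sigma_1$ and $\sigma_2\eta$ instead, where $\eta$ transposes two words with $b=0$. The copies of $\eta$ cancel in each $A$-cell.

The at most two partly covered cells contribute at most four further involutions. By Lemma 8(b), each is timeable up to a transposition.

**(b) Translation swaps between an interval of $C_j\cap U$ and the same addresses of $A_j$.** Round the endpoints inward to multiples of four, at a cost of $O(1)$ transpositions. What remains is done by at most three gates that negate $b$: one for the fully covered cells and one for each end. We place them before $\nu_*$ and time them at the appropriate serial numbers below $M$.

**(c) Arbitrary swaps.** After cutting into $O(1)$ parts, we may assume that the two intervals $I,J$ each lie in one tape and have length at most $N/32$. Both $B$-tapes have length at least $N/8$. So one of them contains an interval $I'$ of the same length, disjoint from $I\cup J$.

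Both swaps of $I$ with $I'$ are nearly performable. If $I\subseteq A$, this is (a). Otherwise, conjugate a swap of type (a) by a swap of type (a) or (b) that carries $I$ into $A$. The same holds for $J$. Conjugating a swap of $J$ with $I'$ by a swap of $I$ with $I'$ gives either swap of $I$ with $J$.

Within the interval $A\cup B$, the whole argument uses only the large pass. ∎

### 6.2 Non-injective maps

The *standard fold* $\varepsilon_d$ folds $A_1[0,d)$ onto $A_0[0,d)$. The *standard collapse* of size $d$ sends $A_0[0,d)\cup A_1[0,d)$ to $A_0(0)$ and fixes all other points.

**Lemma 11.** *Suppose the twist is disabled. If $D=1$, then $\varepsilon_1$ is performable. If $D=w$, then the standard fold and the standard collapse are performable for all $1\le d\le N/4$.*

*Proof.* Let $g$ be a product of gates whose conditions ignore $j$. Place $g$ before $\nu_*$ and $g^{-1}$ after it, under a common timer that implies $M\mid s$. An active small pass acts as $g^{-1}eg$. This map sends each point of $g^{-1}(H)$ to its copy with $j=0$ and fixes all other points.

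It therefore suffices to make $g^{-1}(H)$ consist of the points to be folded in the current $A$-cell, possibly together with points of $H$.

If $D=1$, let $g$ carry slot 0 of the $A$-cell to slot 0 of the $C$-cell. If $D=w$ and the cell is fully covered, let $g$ negate $b$. For a partly covered cell, negate $b$ on the fully covered groups of four slots. On the remaining partial group, use an even permutation that carries the covered $A$-slots, together with enough $C$-slots, onto the four $C$-slots.

This uses $O(1)$ gates, whose timers restrict $s\bmod L$ to an interval. Since $\gcd(L,M)=1$, every $A$-cell occurs with $M\mid s$ in each round. Repeating a fold is harmless. So $\varepsilon_d$ is performed in one round.

For the collapse, first apply $\varepsilon_d$. Suppose the set to be collapsed has so far been mapped into $A_0[0,d')$. Swap $A_0[\lceil d'/2\rceil,d')$ with $A_1[0,\lfloor d'/2\rfloor)$ by translation, and apply $\varepsilon_d$ again. If the swap is odd, follow it by the transposition of $A_0(0)$ and $A_1(0)$, which $\varepsilon_d$ absorbs. This step replaces $d'$ by $\lceil d'/2\rceil$, so $n$ steps suffice.

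By Lemma 10, these permutations need no gates in the small pass. Give every step the same number of rounds. The folds then occur in rounds forming an arithmetic progression, so they can all share the same $O(1)$ timed gates. ∎

### 6.3 The conditional 3-cycle

Let $\gamma_0$ be a 3-cycle among the eight points of $A_0[0,4)\cup B_0[0,4)$.

**Lemma 12.** *The map $\gamma_0^\beta$ is performable, by operations computed from $\Psi$ in polynomial time.*

*Proof.* We use the construction of [6, 7]. Since $r$ is even, $\beta$ is the value of the complete binary NAND tree of depth $r$ with leaf values $\varphi(y)$.

For each 3-cycle $g$ on the eight points, fix 3-cycles $g_1,g_2$ with $g^{-1}=g_1g_2g_1^{-1}g_2^{-1}$. They exist because the commutator of two 3-cycles sharing exactly one point is a 3-cycle.

For a node $u$ of height $k$, define a word $W(u,g)$ of length $8^k$. At a leaf it is the single letter $g^{\varphi(u)}$. At an inner node it consists of eight blocks of equal length. The first is $g$ padded with identities. The next four are
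$$W(u0,g_1),\quad W(u1,g_2),\quad W(u0,g_1^{-1}),\quad W(u1,g_2^{-1}).$$
The last three contain only identities. By induction, the product of $W(u,g)$ is $g$ raised to the value of $u$.

The word $W(\mathrm{root},\gamma_0)$ has length $8^r\le2^m$. Its $i$-th letter is determined by a fixed finite automaton reading the octal digits of $i$, together with one value $\varphi(y)$. Each bit of $y$ depends on a single digit. So the letters are computable in depth $O(\log m)$.

Apply the letters from right to left, one per round, at serial number 0. This takes one timed gate in the large pass for each 3-cycle on the eight points. ∎

### 6.4 Assembly

A *basic map* is a conjugate, by an interval exchange of $U$, of $\gamma_0^\beta$ or of a map supplied by Lemma 11. Each of these standard maps commutes with a transposition inside $B_1$, so the conjugating exchange can be taken even. Basic maps are therefore performable, provided the twist is disabled when a fold or collapse is used.

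Call an interval map $g:U\to U$ *allowed* if $D=0$ and $g$ is bijective, or $D=1$ and $\delta(g)=O(1)$, or $D=w$.

**Lemma 13.** *An allowed map is a product of an interval exchange and $O(1)$ basic folds and collapses.*

*Proof.* First send each constant piece to its first point. On each surviving interval, $g$ is a translation. Cut the images of these intervals at all their endpoints, and pull the cuts back. We obtain $O(1)$ intervals whose images are pairwise equal or disjoint. Fold all intervals with the same image onto one of them. Now $g$ is injective on the surviving points, and this restriction extends to an interval exchange of $U$.

If $D=w$, each merging step is a product of $O(1)$ basic folds and collapses: cut long intervals into parts, and handle leftover points by folds of length one. If $D\le 1$, the merging steps move only $\delta(g)$ points in total. So folds of length one suffice when $D=1$, and none are needed when $D=0$. ∎

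Let $\omega$ exchange the cells $A\langle0\rangle$ and $C\langle0\rangle$.

**Proposition 14.** *Let $q$ be $e$ or $e\omega$. Let $G_1,E_1$ be allowed maps, with $G_1$ non-injective if $D=w$, and let $\gamma_1$ be a 3-cycle of $U$. In polynomial time we can choose the instructions so that $F$ is isomorphic to $G_1\gamma_1^\beta E_1q$.*

*Proof.* Apply Lemma 13, and move all interval exchanges to the left by conjugation. We obtain
$$\rho\,G_1\gamma_1^\beta E_1=\pi h_1\cdots h_k,$$
where $\pi$ is an interval exchange, the $h_i$ are basic, and $k=O(1)$. Computing this expression does not require knowing $\beta$.

Suppose that $\pi$ is odd and some $h_i$ is a fold or a collapse. Let $\tau$ transpose a point moved by $h_i$ with its image. Then $h_i=h_i\tau=\tau(\tau h_i\tau)$. Moving the extra $\tau$ to the left makes $\pi$ even.

If $\pi$ is odd and there is no such factor, then $D\le1$, and we enable the twist. In all other cases we disable it. Now $\theta\pi$ is even, and $\theta\pi h_1\cdots h_k$ is performable.

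In round 0 we use no gate if $q=e$. If $q=e\omega$, we use one gate, which negates $b$ before $\nu_*$ at serial number 0. This round acts as $q$, whose image is $U$. In the following rounds we perform $\theta\pi h_1\cdots h_k$.

These rounds use $O(2^m)\cdot\Lambda<\ell-L$ serial numbers. Afterwards all timers are false. Since $\ell/M$ is odd and $\Lambda/M$ is even, the special instruction is executed an odd number of further times. This acts as $\theta$ on $U$. Hence
$$\Pi=\theta\cdot\theta\pi h_1\cdots h_k\cdot q=\rho\,G_1\gamma_1^\beta E_1q,$$
and Lemma 9 applies. ∎

**Proof of Theorem 6.** For a switch of type (i), take $D=0$ and $q=e=\mathrm{id}$ in Proposition 14.

For a switch of type (ii), we choose $D$ and intervals $I,J,H'$ of length $D$, with $I\cap J=\emptyset$, such that the fold $\varepsilon$ of $I$ onto $J$ satisfies
$$G\gamma^\beta E=G\gamma^\beta E\varepsilon,\qquad \gamma\text{ and }E\text{ preserve }V\setminus I,\qquad G(V\setminus I)\cap H'=\emptyset. \tag{$*$}$$

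*Case $\delta(G)\le K$.* Take $D=1$. Let $v$ be moved by $E$ and fixed by $\gamma$. Put $I=\{v\}$ and $J=\{E(v)\}$, and let $H'$ be any singleton outside $G(V\setminus I)$. Since $E$ is idempotent, $E=E\varepsilon$ and $v$ is not in the image of $E$. So $(*)$ holds.

*Case $\delta(G)\ge N/K$.* Take $D=w$. The complement of the image of $G$ is a union of at most $K+1$ intervals, so it contains one of length $\Omega(N)$.

Moreover, $\delta(G)$ is at most the total length of the constant pieces, plus the sum of the pairwise overlaps of the images of the translation pieces. So there are two disjoint intervals of equal length $\Omega(N)$ on which $G$ agrees under translation.

Since $w=N/2^{m+2}$ and $m$ is large, we can choose pairwise disjoint intervals $I,J,H'$ of length $w$ such that $G=G\varepsilon$ and $H'$ misses the image of $G$. We can also make them avoid the points moved by $\gamma$ or $E$ and the images of those points. Then $\varepsilon$ commutes with $\gamma$ and $E$, and $(*)$ holds.

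In both cases we now relabel $V$ by an interval exchange so that $H'=H$, as follows.

- If $H'$ is disjoint from $I\cup J$, arrange also that $I=A_1[0,D)$ and $J=A_0[0,D)$, and put $q=e\omega$.
- Otherwise $D=1$ and $H'\subseteq I\cup J$. Arrange also that $I\cup J=\{C_1(0),C_0(0)\}$, and put $q=e$.

The maps $q$ and $\varepsilon$ identify the same pairs, and the image of $q$ is $U$. So $\varepsilon=\zeta q$ for a bijection $\zeta:U\to V\setminus I$ with $O(1)$ pieces. By $(*)$,
$$G\gamma^\beta E=(G\zeta)\,(\zeta^{-1}\gamma\zeta)^\beta\,(\zeta^{-1}E\zeta)\,q .$$

The three maps in parentheses are self-maps of $U$. The middle one is a 3-cycle, and the other two are allowed. If $D=w$, then $\delta(G\zeta)=\delta(G)-w>0$. Proposition 14 now gives the required network. ∎
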